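\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\Gamma\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dC}{d_{\mathcal{C}}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\lk}{\operatorname{link}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

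\title[Acylindricity and equations in graph products]{Acylindricity on contact graphs and equations in graph products of finite clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every graph product of finitely many equationally noetherian groups is equationally noetherian. This removes the assumption of girth $\geq 6$ from a theorem of Valiunas. More generally, the graph products over all finite or infinite graphs of clique number at most $d$, with vertex groups in an equationally noetherian family, form an equationally noetherian family. The bound on the clique number cannot be omitted.

The proof uses two geometric results. The first extends Valiunas's acylindricity theorem for special actions on quasi-median graphs from bounded degree to bounded clique number and beyond, with linear constants. The second says that an $n$-generated subgroup of a graph product of clique number at most $d$ embeds in a graph product whose number of vertices is bounded in terms of $n$ and $d$.
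\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quasi-median graphs are relatives of CAT(0) cube complexes in which complete graphs take the place of edges. Genevois \cite{gen} developed their theory of hyperplanes and showed that they are natural geometric models for graph products of groups. Valiunas \cite{val} used them to construct acylindrical actions on quasi-trees, and applied these actions to systems of equations in graph products. Both of his results restrict the underlying graph: the first to bounded degree, the second to finite graphs of girth at least $6$. Here we prove both for all graphs of finite clique number.

We begin with acylindricity. The terminology of hyperplanes is recalled in Section \ref{ss:qm}.

\begin{defn}
The \emph{crossing graph} $\Delta X$ and the \emph{contact graph} $\mathcal{C}X$ of a quasi-median graph $X$ have the hyperplanes of $X$ as vertices. Edges of $\Delta X$ join intersecting hyperplanes, and edges of $\mathcal{C}X$ join intersecting or osculating ones. We write $\dC$ for the metric of $\mathcal{C}X$. An action $G\curvearrowright X$ is \emph{special} if intersecting hyperplanes always lie in distinct orbits, and osculating hyperplanes always lie in distinct orbits that are non-adjacent in $\Delta X/G$.

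An \emph{antipath of length $k$} in a graph is an induced subgraph whose complement is a path with $k$ edges.
\end{defn}

An isometric action is \emph{acylindrical} if for each $\varepsilon$ there are $R$ and $N$ such that, given two points at distance at least $R$, at most $N$ group elements move both by at most $\varepsilon$.

\begin{thmx}\label{t:acyl}
Let $G$ act specially on a quasi-median graph $X$ with vertex stabilisers of order at most $D$. Suppose that all antipaths in $\Delta X/G$ have length at most $k$, where $k\geq1$. If $\varepsilon\geq1$ is an integer and $A,B$ are hyperplanes with $\dC(A,B)\geq4\varepsilon+6$, then
\[
|\{g\in G \mid \dC(A,gA)\leq\varepsilon,\ \dC(B,gB)\leq\varepsilon\}|\leq Dk(2\varepsilon+3).
\]
In particular, $G\curvearrowright\mathcal{C}X$ is acylindrical.
\end{thmx}

Theorem \ref{t:acyl} is proved in Section \ref{s:acyl}.

If $\Delta X/G$ has clique number $d\geq1$, one may take $k=2d-1$. In \cite[Theorem B(ii)]{val}, which generalises work of Kim--Koberda \cite{kk} and Behrstock--Hagen--Sisto \cite{bhs}, the graph $\Delta X/G$ must have bounded degree, and the number of elements is bounded by an exponential function of $\varepsilon$. For finitely generated right-angled Artin groups acting on their extension graphs, a linear bound is due to Lee and Lee \cite{ll}. The linear dependence on $k$ cannot be improved: see Proposition \ref{p:sharp}.

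Now let $\Gamma$ be a simplicial graph and let $\mathcal{G}=\{G_v\mid v\in V(\Gamma)\}$ consist of non-trivial groups. The \emph{graph product} $\GG$ is obtained from the free product of the $G_v$ by making $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. Our second result concerns its subgroups with few generators.

\begin{thmx}\label{t:embed}
For all $n,d\geq1$ there is a number $N(n,d)$ with the following property. If $\Gamma$ has clique number at most $d$, then every $n$-generated subgroup of $\GG$ embeds in a graph product over a graph with at most $N(n,d)$ vertices. Each new vertex group is a subgroup of $\GG$ that is either cyclic or contained in a direct product of at most $d$ of the groups $G_v$.
\end{thmx}

Casals-Ruiz and Kazachkov asked whether, for given $n$, one right-angled Artin group contains all $n$-generated subgroups of all right-angled Artin groups. Minasyan \cite{min} showed that the answer is no. It becomes yes once the dimension, that is, the clique number, is bounded.

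\begin{corx}\label{c:univ}
For all $n,d\geq 1$ there is a finitely generated right-angled Artin group containing a copy of every $n$-generated subgroup of every right-angled Artin group of dimension at most $d$.
\end{corx}

Theorem \ref{t:embed} and Corollary \ref{c:univ} are proved in Section \ref{s:sub}.

Our main result is about equations. We use the following notion of Groves and Hull \cite{gh}.

\begin{defn}
For a subset $S$ of the free group $F_n$ and a group $G$, let $V_G(S)\subseteq G^n$ be the set of tuples on which all words in $S$ vanish. A family $\mathfrak F$ of groups is \emph{equationally noetherian} if for all $n$ and all $S\subseteq F_n$ there is a finite $S_0\subseteq S$ with $V_G(S_0)=V_G(S)$ for every $G\in\mathfrak F$. A group $G$ is \emph{equationally noetherian} if $\{G\}$ is.
\end{defn}

Sela \cite[Theorem 9.1]{sela} proved that free products preserve this property, and Groves and Hull \cite{gh} extended this to families and to relatively hyperbolic groups. Valiunas \cite[Theorem E]{val} treated graph products over finite graphs of girth at least $6$, and stated the expectation that the girth assumption is unnecessary. Finite graph products of groups linear over $\mathbb{C}$ are covered by the linearity theorem of Berlai and de la Nuez Gonz\'alez \cite{bn}. There is also a combination theorem for certain acylindrical graphs of groups \cite[Theorem 1.9]{val2}, but the standard splittings of a graph product are usually not acylindrical.

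\begin{thmx}\label{t:en}
Let $\mathfrak F$ be an equationally noetherian family and let $d\geq1$. The family of all graph products of groups in $\mathfrak F$, over finite or infinite graphs of clique number at most $d$, is equationally noetherian.
\end{thmx}

\begin{corx}\label{c:en}
If $\Gamma$ has finite clique number, then $\GG$ is equationally noetherian if and only if $\mathcal{G}$ is an equationally noetherian family. In particular, a graph product of equationally noetherian groups over any finite graph is equationally noetherian.
\end{corx}

Theorem \ref{t:en} and Corollary \ref{c:en} are proved in Section \ref{s:eqn}.

When $\GG$ is finitely generated, the conclusion extends to equations with coefficients by \cite[\S2.2, Proposition 3]{bmr}. Without the bound on the clique number, Theorem \ref{t:en} fails for every family $\mathfrak F$ containing a non-trivial group (Proposition \ref{p:sharp}).

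\begin{rmk}
Several ideas below come from earlier work. As in \cite{val}, we start from the theorem of Groves and Hull that reduces the problem to non-divergent sequences of homomorphisms. The transfer of equations to a free product in Section \ref{ss:bounded} follows the method of canonical representatives of Rips and Sela \cite{rs}. The weighted count in Section \ref{ss:fold} adapts Weidmann's proof \cite{wei} of Linnell's accessibility theorem; Hill \cite{hill} used related weights for families of subgroups of finite height. The map in Section \ref{ss:embed} is modelled on that of Haglund and Wise \cite{hw}.

The main new step is the treatment of non-divergent sequences. We build the relevant subgroup of an ultraproduct by successive amalgamations. We then control the edge groups of these amalgams by using equational noetherianity of smaller graph products (Lemma \ref{l:fg}).
\end{rmk}

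Section \ref{s:prelim} collects background. Section \ref{s:acyl} deals with acylindricity and Section \ref{s:sub} with subgroups of graph products; they are independent of each other. Section \ref{s:eqn} proves Theorem \ref{t:en}, first for a fixed finite graph and then in general, and ends with examples.

\section{Preliminaries}\label{s:prelim}

All actions are on the left.

\subsection{Quasi-median graphs}\label{ss:qm}

We refer to \cite[Section 2]{gen} for the definition of a quasi-median graph $X$; only the properties listed here are needed. A \emph{hyperplane} is a class of edges under the equivalence relation generated by lying in a common triangle and by being opposite in a square. The \emph{carrier} $\cN(J)$ of a hyperplane $J$ is the subgraph induced by the endpoints of its edges. Its \emph{sectors} are the components left when its edges are deleted, and $J(x)$ denotes the sector containing the vertex $x$.

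We say that $J$ \emph{crosses} a subgraph containing one of its edges, and that it \emph{separates} two sets lying in two different sectors. Distinct hyperplanes \emph{intersect} if they contain adjacent edges of a square. They \emph{osculate} if their carriers meet but they do not intersect.

\begin{prop}[Genevois {\cite[Section 2.2 and Lemma 2.36]{gen}}]\label{p:qm}
In a quasi-median graph the following hold.
\begin{enumerate}
\item A path is geodesic if and only if it contains at most one edge of each hyperplane. The hyperplanes crossing a geodesic are those that separate its endpoints.
\item Carriers are connected, and $K$ crosses $\cN(J)$ if and only if $K$ equals or intersects $J$.
\item If $p\in\cN(J)$ and $q\in\cN(K)$ realise the distance between these carriers, then every hyperplane separating $p$ from $q$ separates $\cN(J)$ from $\cN(K)$.
\end{enumerate}
\end{prop}

Call $J$ and $K$ \emph{strongly separated} if no hyperplane crosses both carriers. In that case the pair $(p,q)$ in (iii) is unique. Indeed, if $(p',q')$ is another such pair, then by (iii) a hyperplane separating $p$ from $p'$ also separates $q$ from $q'$, and conversely, so it would cross both carriers.

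Let $\cH(x,y)$ be the set of hyperplanes separating $x$ from $y$. For $J,K\in\cH(x,y)$, write $J<K$ if $\cN(J)\subseteq K(x)$.

\begin{lem}\label{l:order}
The relation $<$ is a strict partial order on $\cH(x,y)$, and every geodesic from $x$ to $y$ meets the hyperplanes in an order extending it. Distinct hyperplanes are incomparable if and only if they intersect. Moreover, if $J<K$, then:
\begin{enumerate}
\item $\cN(K)\subseteq J(y)$, and every vertex lies in $J(y)\cup K(x)$;
\item the hyperplanes separating $\cN(J)$ from $\cN(K)$ are precisely the $Z$ with $J<Z<K$;
\item if $K$ covers $J$, that is, if there is no such $Z$, then $J$ and $K$ osculate.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a geodesic from $x$ to $y$. If $J$ and $K$ are equal or intersect, then $\cN(J)$ lies in no sector of $K$. Otherwise each carrier lies in one sector of the other hyperplane. If the geodesic meets $J$ first, these sectors are $K(x)\supseteq\cN(J)$ and $J(y)\supseteq\cN(K)$. Any sector of $K$ other than $K(x)$ then meets $\cN(K)$ and misses $\cN(J)$, so it lies in $J(y)$.

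If $J<Z<K$, then $Z$ separates $\cN(J)$ from $\cN(K)$, so $J$ and $K$ do not intersect, and $J<K$. Conversely, if $J<K$ and $Z$ separates their carriers, then $Z$ intersects neither and is met between them. Part (iii) follows from (ii) and Proposition \ref{p:qm}(iii).
\end{proof}

\subsection{Graph products}

Let $G=\GG$ and $V=V(\Gamma)$. For $A\subseteq V$, the subgroup $G_A=\langle G_v\mid v\in A\rangle$ is the graph product over the induced subgraph $\Gamma_A$. Killing the other vertex groups gives a retraction $\pi_A\colon G\to G_A$.

A \emph{syllable} with \emph{label} $v$ is an element of $G_v\setminus\{1\}$. A word in syllables is \emph{reduced} if between any two syllables with the same label $v$ there is one with label outside $\st(v)$. By Green's normal form theorem \cite[Theorem 3.9]{green}, each $g\in G$ is represented by a reduced word, unique up to exchanging consecutive syllables with adjacent labels. Its set of labels is $\supp(g)$, and $g\in G_A$ if and only if $\supp(g)\subseteq A$.

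Conjugates of the subgroups $G_A$ are called \emph{parabolic}. If $\Gamma$ is finite, then every subgroup of $G$ lies in a smallest parabolic subgroup, its \emph{parabolic closure} \cite[Section 3]{am}.

\begin{prop}[Genevois {\cite[Proposition 2.84 and Section 8.1]{gen}}]\label{p:gp}
Let $X$ be the Cayley graph of $G$ with respect to the set of all syllables.
\begin{enumerate}
\item The graph $X$ is quasi-median, and its geodesics are the paths spelling reduced words. The action of $G$ is special, and free on vertices.
\item The edges of a hyperplane have a common label. The hyperplanes with label $v$ are the translates of a hyperplane $J_v$ whose carrier and stabiliser are both $G_{\st(v)}$. Labels identify $\Delta X/G$ with $\Gamma$.
\item For any vertices $x_1,x_2,x_3$ there are vertices $y_1,y_2,y_3$ in one coset of some $G_A$, with $\Gamma_A$ complete, such that for $i\neq j$ some geodesic from $x_i$ to $x_j$ passes through $y_i$ and then $y_j$.
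\end{enumerate}
\end{prop}

The sectors of $J=gJ_v$ meet its carrier in the cosets $gsG_{\lk(v)}$, where $s\in G_v$. So all edges of $J$ going from $J(x)$ to $J(y)$ spell the same syllable, which we denote by $s_J(x,y)$. Setting $s_J(x,y)=1$ when $J(x)=J(y)$, we have
\begin{equation}\label{e:syll}
s_J(x,y)\,s_J(y,z)=s_J(x,z).
\end{equation}

\subsection{Equationally noetherian families}\label{ss:enprelim}

A finite union of equationally noetherian families is equationally noetherian. The equality $V_G(S_0)=V_G(S)$ is expressed by quasi-identities, so such a family remains equationally noetherian when subgroups, direct products and ultraproducts of its members are added. The abelian groups form such a family, since subgroups of $\Z^n$ are finitely generated.

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$; ``almost all'' refers to $\omega$. We say that a sequence of homomorphisms $\varphi_i\colon F\to G_i$ \emph{factors through its limit} if the subgroup $\{f\in F\mid\varphi_i(f)=1\text{ for almost all }i\}$ is contained in $\ker\varphi_i$ for almost all $i$. This always holds when $F$ is finitely generated and the $G_i$ lie in an equationally noetherian family \cite[Section 3]{gh}. We use the following converse.

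\begin{thm}[Groves and Hull {\cite[Theorem B]{gh}}]\label{t:gh}
Let each group $G$ in a family $\mathfrak G$ act acylindrically on a hyperbolic geodesic space $Y_G$. Suppose that the hyperbolicity and acylindricity constants are independent of $G$, and that at least one action is non-elementary. For a group $F$ with finite generating set $S$, call a sequence $\varphi_i\colon F\to G_i\in\mathfrak G$ \emph{non-divergent} if
\[
\lim_\omega\ \inf_{y\in Y_{G_i}}\ \max_{s\in S}\ d(y,\varphi_i(s)y)<\infty.
\]
If every non-divergent sequence factors through its limit, then $\mathfrak G$ is equationally noetherian.
\end{thm}

\section{Acylindricity}\label{s:acyl}

Throughout this section we keep the hypotheses of Theorem \ref{t:acyl}, and write $E$ for the set whose size is to be bounded. The \emph{label} of a hyperplane is its orbit, viewed as a vertex of $\Delta X/G$. Call two labels \emph{opposed} if they are distinct and non-adjacent. By Lemma \ref{l:order} and specialness, two members of $\cH(x,y)$ with equal or opposed labels are equal or comparable, and if one member covers another then their labels are opposed.

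\subsection{Translates of an interval}

The union of the carriers along a path in $\mathcal{C}X$ is connected. This gives the following.

\begin{lem}\label{l:bottle}
If $Z$ separates a vertex of $\cN(J)$ from a vertex of $\cN(J')$, then every path from $J$ to $J'$ in $\mathcal{C}X$ contains a hyperplane that equals or intersects $Z$. In particular, $\dC(J,Z)\leq\dC(J,J')+1$.\qed
\end{lem}

Fix vertices $x\in\cN(A)$ and $y\in\cN(B)$. All inequalities between hyperplanes refer to $\cH(x,y)$. Following a geodesic from $x$ to $y$, we find $K,K'\in\cH(x,y)$ with
\[
\dC(A,K)=\varepsilon+2,\qquad \dC(A,K')=3\varepsilon+4 .
\]
Both are at distance at least $\varepsilon+2$ from $A$ and from $B$. They are strongly separated, since $\dC(K,K')\geq4$.

Let $g,h\in E$. By Lemma \ref{l:bottle}, neither $K$ nor $K'$ separates $x$ from $g^{-1}x$ or $y$ from $g^{-1}y$. Hence $gK,gK'\in\cH(x,y)$. Also $\dC(A,gK)\leq2\varepsilon+2$ and $\dC(A,hK')\geq2\varepsilon+4$. So $gK$ and $hK'$ are comparable, and by Lemma \ref{l:bottle} the latter does not separate $x$ from $\cN(gK)$. Thus
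\begin{equation}\label{e:KK}
gK<hK'\qquad\text{for all }g,h\in E.
\end{equation}
Let $I=[K,K']$ be the closed interval in $\cH(x,y)$. By Lemma \ref{l:order}(ii), each $g\in E$ maps $I$ onto $[gK,gK']$ and preserves the order.

\begin{lem}\label{l:mono}
For $g,h\in E$, which of the relations $gJ<hJ$, $gJ=hJ$, $gJ>hJ$ holds is independent of $J\in I$.
\end{lem}

\begin{proof}
Exactly one of the three holds, since the labels agree. It suffices to show that $gJ<hJ$ is equivalent to $gJ'<hJ'$ when $J'$ covers $J$. The labels of $gJ'$ and $hJ$ are opposed. If $gJ'<hJ$, then both inequalities hold. If $hJ<gJ'$, then neither holds, because $gJ'$ covers $gJ$ and $hJ'$ covers $hJ$.
\end{proof}

If $gK=hK$, it follows that $g^{-1}h$ preserves both $K$ and $K'$. It therefore fixes the unique vertex of $\cN(K)$ closest to $\cN(K')$. Let $g_1K<\dots<g_mK$ be the distinct translates of $K$ by elements $g_a\in E$. We have shown that $|E|\leq Dm$.

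\begin{lem}\label{l:labels}
If $a+k\leq m$, then every label occurring in $I$ occurs in $[g_aK,g_{a+k}K]$.
\end{lem}

\begin{proof}
Given a label occurring in $I$, consider the chains $K=J_0<\dots<J_t$ in $I$ in which consecutive labels are opposed and $J_t$ has the given label. They exist, since we may use covering relations. In a shortest one, the labels are distinct and only consecutive ones are opposed, as otherwise part of the chain could be omitted. The labels then span an antipath, so $t\leq k$.

Replacing $J_1,\dots,J_t$ in turn, we may assume that $J_{i+1}$ is the least hyperplane above $J_i$ with its label. The hyperplanes $g_bJ_{i+1}$ and $g_{b+1}J_i$ are comparable. If $g_{b+1}J_i<g_bJ_{i+1}$, then Lemma \ref{l:mono} gives
\[
g_{b+1}J_i<g_bJ_{i+1}<g_{b+1}J_{i+1},
\]
and applying $g_{b+1}^{-1}$ contradicts the choice of $J_{i+1}$. Hence $g_bJ_{i+1}<g_{b+1}J_i$ for all $b$ and $i$. Iterating this, we get $g_aK\leq g_aJ_t\leq g_{a+t}J_0\leq g_{a+k}K$.
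\end{proof}

\subsection{Proof of Theorem \ref{t:acyl}}

\begin{lem}\label{l:strong}
If $a+k\leq m$, then $g_aK$ and $g_{a+k}K$ are strongly separated.
\end{lem}

\begin{proof}
Suppose not. Among the hyperplanes crossing both carriers, choose $W$ with $\cN(W)$ as close as possible to $\cN(g_aK')$. Then $W$ intersects $g_aK$ and $g_{a+k}K$, and by Lemma \ref{l:order}(ii) it intersects everything between them. By Lemma \ref{l:labels}, its label is adjacent to all labels of $I$.

Since $\dC(K,K')\geq4$, the carriers $\cN(W)$ and $\cN(g_aK')$ are disjoint. Let $Z$ contain the first edge of a shortest path from the former to the latter. Then $Z$ separates them and osculates with $W$. Its label is therefore opposed to that of $W$, so $Z\notin g_aI$.

Let $b\in\{a,a+k\}$, and recall that $\cN(g_bK)$ meets $\cN(W)$. If $Z$ did not cross $\cN(g_bK)$, it would separate this carrier from $\cN(g_aK')$. By \eqref{e:KK} we would have $g_aK\leq g_bK<Z<g_aK'$, that is, $Z\in g_aI$. So $Z$ crosses both carriers. As $\cN(Z)$ is closer to $\cN(g_aK')$ than $\cN(W)$ is, this contradicts the choice of $W$.
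\end{proof}

\begin{proof}[Proof of Theorem \ref{t:acyl}]
Put $s=\lfloor(m-1)/k\rfloor$ and $L_j=g_{1+jk}K$ for $0\leq j\leq s$. By Lemmas \ref{l:strong} and \ref{l:order}(ii), the $L_j$ are pairwise strongly separated. For $j<s$, the hyperplane $L_j$ separates $x$ from $\cN(L_s)$. So a geodesic from $A$ to $L_s$ in $\mathcal{C}X$ contains, for each $j\leq s$, a hyperplane crossing $\cN(L_j)$. These $s+1$ hyperplanes are distinct. Hence $s\leq\dC(A,L_s)\leq2\varepsilon+2$, and $|E|\leq Dm\leq Dk(s+1)\leq Dk(2\varepsilon+3)$. Acylindricity follows because every point of $\mathcal{C}X$ is within $1/2$ of a vertex.
\end{proof}

\section{Subgroups of graph products}\label{s:sub}

A hyperplane cuts a subgroup $H\leq\GG$ into parts. We bound the number of $H$-orbits of the resulting partitions, and then use these orbits as the vertices of a new graph.

\subsection{Actions of bounded height}\label{ss:fold}

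Let a group $H$ act on a tree $T$. For $K\leq H$, let $\Fix(K)$ be the set of \emph{edges} fixed by $K$. The \emph{height} of the action is the supremum of the lengths $\ell$ of chains
\begin{equation}\label{e:chain}
\Fix(K_0)\supsetneq\Fix(K_1)\supsetneq\dots\supsetneq\Fix(K_\ell)\neq\varnothing .
\end{equation}
Passing to pointwise stabilisers, we may always assume that $K_0\leq\dots\leq K_\ell$. Restricting to an invariant subtree does not increase the height.

\begin{prop}\label{p:fold}
Let $H=\langle h_1,\dots,h_n\rangle$ act on a tree $T$ with height at most $\eta$, preserving the two-colouring of the vertices. Suppose that $T$ is the convex hull of a vertex orbit $Ho$. Call a vertex \emph{essential} if it lies in $Ho$ or has valence at least $3$. Then there are at most $6n3^\eta$ orbits of pairs $(p,e)$, where $p$ is an essential vertex and $e$ is an edge at $p$.
\end{prop}

\begin{proof}
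We may assume that $T$ has an edge. Put $w(K)=0$ if $\Fix(K)=\varnothing$. Otherwise put $w(K)=3^\ell$, where $\ell$ is the greatest length of a chain \eqref{e:chain} with $K_0=K$. Thus $w$ is invariant under conjugation and depends only on $\Fix(K)$. If $C\leq A$, then either $\Fix(A)=\Fix(C)$ or $w(A)\leq w(C)/3$.

We claim that for $C\leq A\leq H$ and $B\leq H$,
\begin{equation}\label{e:super}
w(A)-w(\langle A,B\rangle)\leq w(C)-w(\langle C,B\rangle).
\end{equation}
We may assume that $C\leq B$. If $\Fix(A)$ or $\Fix(B)$ equals $\Fix(C)$, then the two sides are equal. Otherwise $w(A)+w(B)\leq w(C)$, which again gives \eqref{e:super}.

For an $H$-set $\Omega$ with finitely many orbits, let $w(\Omega)$ be the sum of $w(H_a)$ over orbit representatives $a$, where $H_a$ is the stabiliser. Identifying two points $a,b$ equivariantly lowers $w(\Omega)$ by
\[
\delta(a,b)=\begin{cases}
w(H_a)-w(\langle H_a,g\rangle)&\text{if }b=ga,\\
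w(H_a)+w(H_b)-w(\langle H_a,H_b\rangle)&\text{if }b\notin Ha.
\end{cases}
\]
If $a',b'$ are the images of $a,b$ under an equivariant map, then
\begin{equation}\label{e:drop}
\delta(a',b')\leq\delta(a,b).
\end{equation}
Indeed, if $b\in Ha$ this is \eqref{e:super}, and if $b'\notin Ha'$ it follows by using \eqref{e:super} twice. In the remaining case, $\delta(a',b')\leq w(H_{a'})\leq w(H_a)\leq\delta(a,b)$.

For an $H$-graph $S$ with finite quotient, put $\chi(S)=w(E(S))-w(V(S))$; multiple edges are allowed. For each $j$ choose a path of positive length from $o$ to $h_jo$, and subdivide the Cayley graph of $H$ accordingly. This gives a connected free $H$-graph $S$ with $\chi(S)=(n-1)w(1)$, together with an equivariant surjection $S\to T$ sending edges to edges.

Consider the intermediate quotient $H$-graphs $S\to S'\to T$ with $\chi(S')\leq\chi(S)$. Along a chain of such quotients, the number of orbits is eventually constant. So are the sets of edges of $T$ fixed by the stabilisers of orbit representatives, because the height is finite. Hence the direct limit of the chain also satisfies the inequality. By Zorn's lemma, there is such an $S'$ having no proper quotient of this kind.

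Suppose that two distinct edges of $S'$ share a vertex and have the same image in $T$. Identify them, and their other endpoints, equivariantly. Sending an edge to its endpoint of a given colour is an equivariant map, so by \eqref{e:drop} this fold does not increase $\chi$. This contradicts the choice of $S'$. Thus $S'\to T$ is locally injective, and so is an isomorphism. Therefore
\[
\chi(T)\leq(n-1)3^\eta .
\]

Write $\chi(T)=\sum_p\chi_p$ over representatives $p$ of the vertex orbits. Here $\chi_p=\frac12\sum_e w(H_e)-w(H_p)$, with $e$ running over representatives of the $k_p$ orbits of edges at $p$ under $H_p$. We have $w(H_e)\geq\max\{1,w(H_p)\}$, so $\chi_p\geq(k_p-2)/2$ when $k_p\geq2$. If $H_e\neq H_p$ for some $e$, then $w(H_p)\leq w(H_e)/3$, and so $\chi_p\geq k_p/6$.

It follows that $\chi_p\geq0$ at vertices of valence $2$, and $\chi_p\geq k_p/6$ at vertices of valence at least $3$. Vertices outside $Ho$ have valence at least $2$, and $\chi_o\geq k_o/6-3^\eta$. Summing, we obtain $\sum_{p\text{ essential}}k_p\leq6n3^\eta$.
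\end{proof}

\subsection{Counting partitions}

Let $G=\GG$ with $\Gamma$ finite, and let $X$ be as in Proposition \ref{p:gp}. View $H\leq G$ as a set of vertices of $X$. The sectors of a hyperplane induce a partition of $H$. Let $\cP(H)$ be the set of partitions with at least two parts that arise in this way. For $P\in\cP(H)$, let $\cJ_P$ be the finite set of hyperplanes inducing $P$, and let $\lambda(P)\subseteq V$ be the set of their labels. The group $H$ acts on $\cP(H)$, and $\lambda$ is constant on orbits.

Let $R(a,b)$ be the Ramsey number, and define
\[
N(n,0)=0,\qquad N(n,d)=R\bigl(12n3^{N(n,d-1)}+1,\ d+1\bigr).
\]

\begin{prop}\label{p:count}
If $\Gamma$ has clique number at most $d$ and $H\leq G$ is $n$-generated, then $|\cP(H)/H|\leq N(n,d)$.
\end{prop}

\begin{proof}
We induct on $d$; for $d=0$ the graph is empty. Put $\eta=N(n,d-1)$.

Let $U\subseteq V$ be a set of pairwise non-adjacent vertices. Then $G$ splits as a star-shaped graph of groups, with centre $G_{V\setminus U}$, leaves $G_{\st(u)}$ and edge groups $G_{\lk(u)}$ for $u\in U$. Let $T$ be the Bass--Serre tree, with base vertex $o=G_{V\setminus U}$.

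We claim that $H\curvearrowright T$ has height at most $\eta$. Take $K_0\leq\dots\leq K_\ell\leq H$ satisfying \eqref{e:chain}. For this claim we are free to conjugate $H$ in $G$, so assume that $K_\ell\leq G_A$, where $A=\lk(u)$. Edge stabilisers in $G$ are parabolic, so $K_j$ and its parabolic closure $Q_j$ fix the same edges. Hence $Q_0\lneq\dots\lneq Q_\ell\leq G_A$. A parabolic subgroup contained in some $G_{A'}$ is conjugate within $G_{A'}$ to some $G_{A''}$, as one sees by applying $\pi_{A'}$. Conjugating successively, starting from the top, we may assume that $Q_j=G_{A_j}$ with $A_0\subseteq\dots\subseteq A_\ell\subseteq A$.

The group $H'=\pi_A(H)\leq G_A$ is $n$-generated and contains every $K_j$. For $j\geq1$ choose $k_j\in K_j\setminus Q_{j-1}$. In the Cayley graph of $G_A$, some hyperplane with label outside $A_{j-1}$ separates $1$ from $k_j$. Let $P_j\in\cP(H')$ be its partition. All hyperplanes inducing $P_j$ separate $1$ from $k_j$. So $\lambda(P_j)$ is contained in $A_j$ but not in $A_{j-1}$, and $P_1,\dots,P_\ell$ lie in distinct orbits. As $\Gamma_A$ has clique number at most $d-1$, induction gives $\ell\leq\eta$, as claimed.

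The vertices of $T$ outside $Go$ correspond to the hyperplanes with label in $U$. A geodesic from $x$ to $y$ in $X$ projects to a path from $xo$ to $yo$ in $T$. This path does not backtrack, since the geodesic meets no hyperplane twice. So a hyperplane with label in $U$ separates $x$ from $y$ exactly when its vertex lies on the segment $[xo,yo]$.

Let $T_H$ be the convex hull of $Ho$. A hyperplane with label in $U$ that cuts $H$ is therefore a vertex of $T_H$. Removing the essential vertices of $T_H$ leaves a union of open arcs, and hyperplanes on the same arc induce the same partition. By Proposition \ref{p:fold}, the hyperplanes with label in $U$ induce at most $12n3^\eta$ orbits of partitions.

Finally, choose a label in $\lambda(P)$ for each orbit in $\cP(H)$, and join two orbits when the chosen labels are adjacent. The resulting graph has no clique of size $d+1$. By the above, it has no independent set of size $12n3^\eta+1$. Ramsey's theorem completes the proof.
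\end{proof}

\subsection{Proofs of Theorem \ref{t:embed} and Corollary \ref{c:univ}}\label{ss:embed}

\begin{proof}[Proof of Theorem \ref{t:embed}]
Let $H\leq G=\GG$ be $n$-generated. As $H\leq G_A$ for some finite $A$, we may assume that $\Gamma$ is finite. Let $\Theta$ be the graph with vertex set $\cP(H)/H$ in which the orbits of $P$ and $Q$ are adjacent when every vertex of $\lambda(P)$ is adjacent to every vertex of $\lambda(Q)$. It has at most $N(n,d)$ vertices.

Write $P(x)$ for the part of $P$ containing $x\in H$. For $x,y\in H$ let $\cP(x,y)=\{P\mid P(x)\neq P(y)\}$, so that $\cH(x,y)$ is the disjoint union of the corresponding sets $\cJ_P$. On $\cP(x,y)$, write $P\prec Q$ if $P\neq Q$ and $P(y)\cup Q(x)=H$. In that case
\[
P(x)\subseteq H\setminus P(y)\subseteq Q(x)\subseteq H\setminus Q(y),
\]
and equality throughout would force $P=Q$. Hence $\prec$ is a strict partial order, and exchanging $x$ and $y$ reverses it.

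Suppose that $J<K$, where $J\in\cJ_P$ and $K\in\cJ_Q$. By Lemma \ref{l:order}(i), either $P\prec Q$, or $P=Q$ and this partition has exactly two parts. This has two consequences. Incomparable partitions have adjacent orbits in $\Theta$; and if $P$ has at least three parts, then the members of $\cJ_P$ pairwise intersect.

For $P\in\cP(x,y)$, let $c_P(x,y)\in G$ be the product of the syllables $s_J(x,y)$, $J\in\cJ_P$, in any order extending $<$. For other $P$, put $c_P(x,y)=1$. This element depends only on $P$, $P(x)$ and $P(y)$. It satisfies $c_{hP}(hx,hy)=c_P(x,y)$ for $h\in H$, and
\[
c_P(x,y)\,c_P(y,z)=c_P(x,z).
\]
If $P$ has two parts, the last identity says that $c_P(y,x)=c_P(x,y)^{-1}$. Otherwise it follows from \eqref{e:syll}, because syllables from different members of $\cJ_P$ commute. The subgroup generated by the values of $c_P$ depends only on the orbit of $P$. It is cyclic in the first case, and lies in a direct product of at most $d$ vertex groups in the second.

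Let $\widehat G$ be the graph product of these subgroups over $\Theta$, and let $\rho\colon\widehat G\to G$ be induced by their inclusions. Let $\hat c(x,y)\in\widehat G$ be the product of the $c_P(x,y)$, $P\in\cP(x,y)$, each taken in its own vertex group, in any order extending $\prec$. This is well defined, since incomparable partitions give commuting factors. Its image under $\rho$ is the product of all the $s_J(x,y)$ in an order extending $<$, which is $x^{-1}y$.

Let $x,y,z\in H$. Let $\cP_x$ consist of the $P$ with $P(x)\neq P(y)=P(z)$, and define $\cP_y$ and $\cP_z$ likewise. Let $\cP_0$ consist of the $P$ that put $x,y,z$ in three different parts. Then $\cP(x,y)=\cP_x\sqcup\cP_0\sqcup\cP_y$. If $P\prec Q$ in this set, then $z\in P(y)\cup Q(x)$, so $P\in\cP_x$ or $Q\in\cP_y$. Hence $\cP_0$ is an antichain, and
\[
\hat c(x,y)=a_x\Bigl(\prod_{P\in\cP_0}c_P(x,y)\Bigr)a_y^{-1},
\]
where $a_x$ is the ordered product over $\cP_x$, which is the same for $(x,y)$ as for $(x,z)$, and $a_y,a_z$ are defined likewise. The same formula holds for the other two pairs, so $\hat c(x,y)\hat c(y,z)=\hat c(x,z)$.

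As $\hat c$ is $H$-invariant, $h\mapsto\hat c(1,h)$ is a homomorphism $H\to\widehat G$. It is injective because $\rho(\hat c(1,h))=h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:univ}]
Here the new vertex groups are free abelian of rank at most $d$. So $\widehat G$ is a right-angled Artin group on at most $dN(n,d)$ generators. Take the free product of the finitely many such groups.
\end{proof}

\section{Equational noetherianity of graph products}\label{s:eqn}

In Sections \ref{ss:windows}--\ref{ss:lift}, $\Gamma$ is a fixed finite graph with vertex set $V$. Call $\Lambda\subseteq V$ \emph{irreducible} if $|\Lambda|\geq2$ and the complement of $\Gamma_\Lambda$ is connected. For such a set and $g\in G_\Lambda$, let $\|g\|_\Lambda$ be the word length of $g$ with respect to $\bigcup_{A\subsetneq\Lambda}G_A$.

\subsection{Windows}\label{ss:windows}

Let $G=\GG$, let $X$ be its Cayley graph, and let $\Lambda$ be irreducible. Take a closed walk through all vertices of the complement of $\Gamma_\Lambda$, and traverse it forwards and then backwards. This gives a palindrome $\mathbf w=v_1\cdots v_r$ in which consecutive letters are distinct and non-adjacent in $\Gamma$, and $\{v_2,\dots,v_{r-1}\}=\Lambda$. We fix $\mathbf w$ independently of the vertex groups.

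\begin{defn}
A path in $X$ is \emph{full} if its sequence of labels contains $\mathbf w$ as a subsequence, not necessarily a consecutive one. A \emph{window} of a geodesic is a minimal full subpath. The \emph{frame} of a window is the pair $(J,J')$ of hyperplanes containing its first and last edges.
\end{defn}

No window contains another. So the windows of a geodesic have distinct frames, and they are ordered in the same way by their first edges as by their last edges.

\begin{lem}\label{l:win}
Windows have the following properties.
\begin{enumerate}
\item The sequence $\cW(x,y)$ of frames of a geodesic from $x$ to $y$ depends only on $x$ and $y$. Exchanging $x$ and $y$ reverses the sequence and each pair in it.
\item If $(J,J')$ is a frame and $u\in\Lambda$, then some hyperplane with label $u$ separates $\cN(J)$ from $\cN(J')$.
\item With $x_i,y_i$ as in Proposition \ref{p:gp}(iii), the sequence $\cW(x_i,x_j)$ consists of $\cW(x_i,y_i)$, then at most $2r$ further frames, then $\cW(y_j,x_j)$.
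\item In a geodesic polygon with $q$ sides, all but at most $2rq$ frames of a given side are, up to reversal, frames of other sides.
\item If $g\in G_\Lambda$ and $\cW(1,g)$ has $t$ terms, then $\|g\|_\Lambda\leq2r(t+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The occurrences of $\mathbf w$ along any geodesic from $x$ to $y$ are exactly the chains $J_1<\dots<J_r$ in $\cH(x,y)$ with labels $v_1,\dots,v_r$. The hyperplanes in $\cH(x,y)$ with label $v_1=v_r$ are totally ordered. So the frames are those pairs $(J_1,J_r)$ for which the interval $[J_1,J_r]$ is minimal. As $\mathbf w$ is a palindrome, this proves (i). Part (ii) follows from Lemma \ref{l:order}(ii).

For (iii), we first show that a vertex $z$ of a geodesic is interior to fewer than $r$ windows. In each such window, choose an occurrence of $\mathbf w$ and record the number $t\in\{1,\dots,r-1\}$ of its edges that precede $z$. Suppose that two windows give the same $t$. The first $t$ chosen edges of the later window and the last $r-t$ of the earlier one then form an occurrence of $\mathbf w$ in their intersection. This contradicts minimality.

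Now take a geodesic from $x_i$ to $x_j$ through $y_i$ and $y_j$. The part between $y_i$ and $y_j$ is not full, since its labels lie in a complete subgraph. So each window lies before $y_i$, or lies after $y_j$, or has one of these vertices in its interior. This proves (iii), and (iv) follows by triangulating the polygon.

For (v), delete the last edge of each window. This leaves $t+1$ subpaths, none of them full. Matching $\mathbf w$ greedily, we write each of them as $u_1s_1u_2\cdots s_{j-1}u_j$ with $j\leq r$, where $s_a$ is a syllable with label $v_a$ and the word $u_a$ avoids the label $v_a$. Hence $\|g\|_\Lambda\leq(t+1)(2r-1)+t$.
\end{proof}

\subsection{Bounded solutions}\label{ss:bounded}

In this subsection $V$ itself is irreducible, $\Lambda=V$, and $\|\cdot\|=\|\cdot\|_V$.

\begin{prop}\label{p:bounded}
Let $\Sigma$ be a finite set of group words in letters $Y_1,\dots,Y_n,C_1,\dots,C_m$. There is a constant $R$, depending only on $\Gamma$ and $\Sigma$, with the following property. Let $G$ be any graph product over $\Gamma$, and let $c_1,\dots,c_m\in G$ satisfy $\|c_j\|\leq1$. If the system $\Sigma(Y,c)=1$ has a solution in $G$, then it has a solution $y$ with $\|y_i\|\leq R$ for all $i$.
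\end{prop}

\begin{proof}
No star equals $V$, so by Lemma \ref{l:win}(ii) the two hyperplanes of a frame $(J,J')$ are strongly separated. The frame thus determines a unique closest pair of vertices $p\in\cN(J)$ and $p'\in\cN(J')$. Listing these pairs for the frames in $\cW(x,y)$ gives a sequence
\[
\sigma(x,y)=(x,p_1,p_1',\dots,p_t,p_t',y).
\]
It is $G$-equivariant, and it is reversed when $x$ and $y$ are exchanged.

Consecutive terms $z,z'$ satisfy $\|z^{-1}z'\|\leq\kappa:=6r+2$. To see this, replace $p_a$ and $p_a'$ by the first and last vertices of the $a$-th window on a fixed geodesic. Each term moves within a carrier, and so by at most $1$. The subpath between two consecutive new terms contains at most two windows, so Lemma \ref{l:win}(v) applies.

Let $\Phi$ be the group with a generator $[b]$ for each $b\in G$ with $\|b\|\leq\kappa$, and with relations $[b][b^{-1}]=1$. It is a free product of copies of $\Z$ and $\Z/2\Z$. Let $\mathrm{ev}\colon\Phi\to G$ send $[b]$ to $b$. For $g\in G$, let $\theta(g)\in\Phi$ be the product of the generators $[z^{-1}z']$ over consecutive terms of $\sigma(1,g)$. Then $\mathrm{ev}(\theta(g))=g$ and $\theta(g^{-1})=\theta(g)^{-1}$. Also $\theta(g)=[g]$ when $\|g\|\leq1$, as there are then no windows.

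If $g_1g_2g_3=1$, then Lemma \ref{l:win}(iii), applied to the vertices $1$, $g_1$ and $g_1g_2$, gives
\begin{equation}\label{e:tripod}
\theta(g_a)=l_ae_al_{a+1}^{-1}\qquad(a\in\Z/3\Z),
\end{equation}
where $l_a,e_a\in\Phi$ and $e_a$ has length at most $4r+1$. Necessarily $\mathrm{ev}(e_1e_2e_3)=1$.

After adding unknowns and a constant equal to $1$, we may assume that each equation has the form $Z_1Z_2Z_3=1$, where each $Z_a$ is a letter or its inverse. Fix a solution in $G$. For each equation, take the elements $e_a$ from \eqref{e:tripod}, introduce three new unknowns $L_a$, and write down the equations $Z_a=L_ae_aL_{a+1}^{-1}$, with $C_j$ replaced by $[c_j]$. This gives a system $\Sigma'$ over $\Phi$. It has a solution by \eqref{e:tripod}. Moreover, $\mathrm{ev}$ sends \emph{any} solution of $\Sigma'$ to a solution of $\Sigma(Y,c)=1$.

The number and the lengths of the coefficients of $\Sigma'$ are bounded in terms of $\Gamma$ and $\Sigma$. The generators occurring in them generate a free factor $\Phi_0$ of $\Phi$, and retracting onto it shows that $\Sigma'$ has a solution in $\Phi_0$. Up to renaming generators, only finitely many pairs $(\Phi_0,\Sigma')$ arise as $G$, $c$ and the solution vary. Choose one solution for each pair, and let $R$ be $\kappa$ times the greatest word length occurring in these solutions.
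\end{proof}

\subsection{Subgroups of an ultraproduct}\label{ss:ultra}

Let $(G_i)$ be a sequence of graph products over $\Gamma$, and let $G^*$ be their ultraproduct with respect to $\omega$. For $A\subseteq V$, put $\Pi_A=\prod_i(G_i)_A$, and let $G_A^*$ be its image in $G^*$. The retractions $\pi_A$ act coordinatewise on $\Pi_V$ and on $G^*$.

For a family $\cK$ of subsets of $V$ that is closed under taking subsets, put
\[
M_\cK=\langle G_A^*\mid A\in\cK\rangle\leq G^* .
\]
Since $\pi_A(G^*_{A'})=G^*_{A\cap A'}$, every $\pi_A$ maps $M_\cK$ into itself. For irreducible $\Lambda$, put $B_\Lambda=\langle G_A^*\mid A\subsetneq\Lambda\rangle$. As $\Lambda$ is finite, an element $(g_i)$ of $G_\Lambda^*$ lies in $B_\Lambda$ if and only if $\lim_\omega\|g_i\|_\Lambda<\infty$.

\begin{lem}\label{l:fg}
Suppose that $\Lambda$ is irreducible and that $G^*_\Lambda$ is equationally noetherian. If $L\leq G_\Lambda^*$ is finitely generated, then $L\cap B_\Lambda$ is contained in a finitely generated subgroup of $B_\Lambda$.
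\end{lem}

\begin{proof}
Let $x=(x_1,\dots,x_n)$ generate $L$, and let $W=\{f\in F_n\mid f(x)\in B_\Lambda\}$. Over $G^*_\Lambda$, the system $\{f(Y)=f(Y')\mid f\in W\}$ in $2n$ unknowns is equivalent to the subsystem given by some finite $W_0\subseteq W$.

For $f\in W_0$, write $f(x)$ as a product of elements of groups $G_A^*$ with $A\subsetneq\Lambda$. In each coordinate, the equations $f(Y)=f(x)$ for $f\in W_0$ then form a system over $(G_i)_\Lambda$ of the kind in Proposition \ref{p:bounded}, with $\Sigma$ independent of $i$. It is solvable for almost all $i$. Hence it has solutions of uniformly bounded length, and these define $y\in B_\Lambda^n$ with $f(y)=f(x)$ for all $f\in W_0$.

By the choice of $W_0$, the same equality holds for all $f\in W$. Thus $L\cap B_\Lambda\leq\langle y_1,\dots,y_n\rangle$.
\end{proof}

\begin{lem}\label{l:amalg}
Let $\Lambda\notin\cK$ be irreducible, with all its proper subsets in $\cK$. Put $\Lambda^\perp=\bigcap_{u\in\Lambda}\lk(u)$, $M=M_\cK$, $B=B_\Lambda$ and $Z=\pi_{\Lambda^\perp}(M)$. Then $\pi_\Lambda(M)=B$, and
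\[
M_{\cK\cup\{\Lambda\}}=M*_{B\times Z}(G_\Lambda^*\times Z).
\]
\end{lem}

\begin{proof}
No member of $\cK$ contains $\Lambda$, so $\pi_\Lambda(M)=B$. Put $Q=G^*_\Lambda\times G^*_{\Lambda^\perp}$. As $M$ is invariant under retractions, $M\cap Q=B\times Z$. We claim that
\begin{equation}\label{e:notinQ}
m_0g_1m_1\cdots g_km_k\notin Q\quad\text{whenever }k\geq0,\ g_j\in G^*_\Lambda\setminus B,\ m_j\in M\setminus Q.
\end{equation}
This suffices. Indeed, an element of the amalgam that is not conjugate into a factor is conjugate to one of the form $g_0m_0\cdots g_km_k$ with all $g_j,m_j$ as above, and \eqref{e:notinQ} shows that its image in $G^*$ is non-trivial.

Take a counterexample to \eqref{e:notinQ} with $k$ least. Then $k\geq1$, and
\[
g_1m_1\cdots g_km_k\,g_{k+1}\,m_0=1
\]
for some $g_{k+1}\in Q$. By minimality, $h_j:=g_1m_1\cdots g_jm_j\notin Q$ for $1\leq j\leq k$.

Write each $m_j$ as a product of elements of groups $G^*_A$ with $A\in\cK$. For almost all $i$, the relation then gives a geodesic polygon in the Cayley graph of $G_i$, whose number of sides does not depend on $i$. Put $Q_i=(G_i)_{\Lambda\cup\Lambda^\perp}$, and consider windows with respect to $\Lambda$. The sides coming from the $m_j$ have none. The side of $g_1$ lies in $Q_i$, and its number of windows tends to infinity along $\omega$ by Lemma \ref{l:win}(v). For $1\leq j\leq k$, the side of $g_{j+1}$ lies in the coset of $Q_i$ given by the $i$-th coordinate of $h_j$, and this coset differs from $Q_i$ for almost all $i$.

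By Lemma \ref{l:win}(iv), for some $i$ there are a frame $(J,J')$ and a coset $hQ_i\neq Q_i$ such that both $Q_i$ and $hQ_i$ meet both $\cN(J)$ and $\cN(J')$. These cosets span connected subgraphs. So for each $u\in\Lambda$, Lemma \ref{l:win}(ii) gives a hyperplane with label $u$ crossing both of them. Its carrier is a coset of $(G_i)_{\st(u)}$, whence
\[
h\in Q_i\,(G_i)_{\st(u)}\,Q_i\subseteq(G_i)_{\Lambda\cup\lk(u)} .
\]
As this holds for all $u\in\Lambda$, we get $\supp(h)\subseteq\Lambda\cup\Lambda^\perp$. So $h\in Q_i$, a contradiction.
\end{proof}

\subsection{Lifting finitely generated subgroups}\label{ss:lift}

A \emph{lift} of $L\leq G^*$ is a homomorphism $L\to\Pi_V$ whose composition with $\Pi_V\to G^*$ is the inclusion. Call a subgroup of $G^*$ \emph{tame} if each of its finitely generated subgroups has a lift.

Two homomorphisms from a finitely generated group to $\Pi_V$ that agree in $G^*$ agree in almost all coordinates. Hence, for $F$ finitely generated, a sequence $\varphi_i\colon F\to G_i$ factors through its limit if and only if the image of the induced map $F\to G^*$ has a lift. Note also that a lift of $L\leq G_A^*$ can be taken with values in $\Pi_A$, by composing it with $\pi_A$.

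\begin{prop}\label{p:tame}
Suppose that $V$ is irreducible, and that for each $A\subsetneq V$ the groups $(G_i)_A$ form an equationally noetherian family. Then $B_V$ is tame.
\end{prop}

\begin{proof}
By Section \ref{ss:enprelim}, each $G_A^*$ with $A\subsetneq V$ is tame and equationally noetherian. We show that $M_\cK$ is tame, starting with the family $\cK$ of sets of size at most $1$, and adding the other proper subsets of $V$ one at a time in order of size.

For the initial family, a finitely generated subgroup of $M_\cK$ lies in $\langle L_v\mid v\in V\rangle$ for some finitely generated $L_v\leq G_{\{v\}}^*$. This group is the graph product of the $L_v$, because a reduced word is reduced in almost all coordinates. So lifts $L_v\to\Pi_{\{v\}}$ combine to give a lift of it.

Now suppose that $M=M_\cK$ is tame, and let $\Lambda$ be the next subset. If $\Lambda$ is not irreducible, then $G_\Lambda^*$ is a direct product of two subgroups of $M$, and $M_{\cK\cup\{\Lambda\}}=M$. Otherwise we use the notation of Lemma \ref{l:amalg}.

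A finitely generated subgroup of $M_{\cK\cup\{\Lambda\}}$ lies in $\langle L_1,L_2\rangle$ for some finitely generated $L_1\leq M$ and $L_2\leq G^*_\Lambda$. Enlarge $L_2$ so that it contains $\pi_\Lambda(L_1)$, and put
\[
D=L_2\cap B,\qquad Z_0=\pi_{\Lambda^\perp}(L_1),\qquad L_1^+=\langle L_1,D,Z_0\rangle\leq M .
\]
Then $\pi_\Lambda(L_1^+)=D$ and $\pi_{\Lambda^\perp}(L_1^+)=Z_0$. So both $L_1^+$ and $L_2\times Z_0$ meet $B\times Z$ in exactly $D\times Z_0$. By Lemma \ref{l:amalg} and the normal form for amalgams,
\begin{equation}\label{e:subamalg}
\langle L_1^+,L_2\rangle=L_1^+*_{D\times Z_0}(L_2\times Z_0).
\end{equation}

By Lemma \ref{l:fg}, there is a finitely generated group $B_0$ with $D\leq B_0\leq B$. As $M$ is tame, $\langle L_1,B_0,Z_0\rangle$ has a lift $\alpha$. The groups $\langle L_2,B_0\rangle$ and $Z_0$ have lifts with values in the commuting subgroups $\Pi_\Lambda$ and $\Pi_{\Lambda^\perp}$. These combine to give a lift $\beta$ of $\langle L_2,B_0\rangle\times Z_0$.

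On the finitely generated group $B_0\times Z_0$, the lifts $\alpha$ and $\beta$ agree in almost all coordinates. Make both trivial in the remaining coordinates. They then agree on $D\times Z_0$, and so define a lift of the amalgam \eqref{e:subamalg}. This group contains $\langle L_1,L_2\rangle$, so the induction is complete.
\end{proof}

\subsection{Proofs of Theorem \ref{t:en} and Corollary \ref{c:en}}

\begin{thm}\label{t:finite}
Let $\Gamma$ be a finite graph and let $\mathfrak F$ be an equationally noetherian family. Then the family of graph products over $\Gamma$ with vertex groups in $\mathfrak F$ is equationally noetherian.
\end{thm}

\begin{proof}
We may assume that $\Z\in\mathfrak F$. We induct on $|V|$, the case $|V|\leq1$ being trivial. If the complement of $\Gamma$ is disconnected, then the groups in question are direct products of graph products over two fixed smaller graphs, and induction applies. So let $V$ be irreducible.

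Let each group in the family act on the contact graph of its Cayley graph. Contact graphs are hyperbolic with a universal constant \cite[Theorem A]{val}. The actions are uniformly acylindrical by Theorem \ref{t:acyl}, with $D=1$ and $k=|V|$. The action of the right-angled Artin group on $\Gamma$ is non-elementary \cite[Corollary C]{val}. By Theorem \ref{t:gh}, it remains to consider a non-divergent sequence $\varphi_i\colon F\to G_i$, where $F$ has a finite generating set $S$.

Conjugating the $\varphi_i$ does not change their kernels. So we may assume that there are $C\in\mathbb N$ and $u\in V$ with $\dC(J_u,\varphi_i(s)J_u)\leq C$ for all $s\in S$ and almost all $i$. Then $1$ is joined to $\varphi_i(s)$ by a chain of at most $C+1$ carriers, each meeting the next. Stars are proper subsets of $V$, so $\|\varphi_i(s)\|_V\leq C+1$. The image of $F$ in $G^*$ therefore lies in $B_V$. By the induction hypothesis and Proposition \ref{p:tame}, this image has a lift. Hence $(\varphi_i)$ factors through its limit.
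\end{proof}

\begin{proof}[Proof of Theorem \ref{t:en}]
Let $S\subseteq F_n$. Let $\mathfrak F'$ consist of the cyclic groups and the subgroups of direct products of at most $d$ members of $\mathfrak F$. This family is equationally noetherian. By Theorem \ref{t:finite}, so is the family $\mathfrak G$ of graph products of members of $\mathfrak F'$ over graphs with at most $N(n,d)$ vertices. Choose a finite $S_0\subseteq S$ that is equivalent to $S$ over all groups in $\mathfrak G$.

Let $G$ be a graph product as in the theorem, and let $(g_1,\dots,g_n)\in V_G(S_0)$. By Theorem \ref{t:embed}, the group $\langle g_1,\dots,g_n\rangle$ embeds in a member of $\mathfrak G$. Hence $(g_1,\dots,g_n)\in V_G(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:en}]
One direction is Theorem \ref{t:en}, and the other holds because the vertex groups embed in $\GG$. Finitely many equationally noetherian groups form an equationally noetherian family.
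\end{proof}

\subsection{Long antipaths}

We finish by showing that long antipaths obstruct both Theorem \ref{t:acyl} and Theorem \ref{t:en}. Let $\Gamma_m$ have vertices $u_0,\dots,u_m$, with $u_i$ adjacent to $u_j$ when $|i-j|\geq2$.

\begin{prop}\label{p:sharp}
The following hold for any choice of non-trivial vertex groups.
\begin{enumerate}
\item A family containing graph products over $\Gamma_m$ for infinitely many $m$ is not equationally noetherian.
\item For a graph product over $\Gamma_m$ with $m\geq3$, there are hyperplanes $A,B$ with $\dC(A,B)$ arbitrarily large such that at least $m-1$ elements move both by at most $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a syllable $s_j$ with label $u_j$ for each $j$.

For (i), put $t=s_1\cdots s_m$ and $g_j=t^js_0t^{-j}$. We claim that $u_j\in\supp(g_j)\subseteq\{u_0,\dots,u_j\}$ for $j\leq m$. If this holds for some $j<m$, then
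\[
g_{j+1}=(s_1\cdots s_j)\,(s_{j+1}g_js_{j+1}^{-1})\,(s_1\cdots s_j)^{-1}.
\]
The middle factor is given by a reduced word involving $u_{j+1}$, which proves the claim for $j+1$. So $g_j$ commutes with $s_m$ for $j\leq m-2$, but not for $j=m-1$. Hence no finite subsystem of $\{[T^jYT^{-j},Z]\mid j\geq0\}$ is equivalent to the whole system over the family.

For (ii), put $c=s_0\cdots s_m$ and $A=J_{u_m}$. The powers of this word are reduced, and their number of windows, for $\Lambda=V(\Gamma_m)$, tends to infinity. By Lemma \ref{l:win}(iv), so does $\|c^l\|_\Lambda$, and hence so does $\dC(A,c^lA)$. For $0\leq j\leq m-2$, commuting syllables gives $c^j=pq$, where
\[
p=\prod_{a=1}^j(s_0\cdots s_{j+1-a})\in G_{\lk(u_m)},\qquad q=\prod_{a=1}^j(s_{j+2-a}\cdots s_m)\in G_{\lk(u_0)} .
\]
The carrier of $pJ_{u_0}$ contains both $p\in\cN(A)$ and $c^j\in\cN(c^jA)$. So $c^j$ moves $A$ by at most $2$, and therefore it also moves $B=c^lA$ by at most $2$.
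\end{proof}

\begin{rmk}
We do not know whether Theorem \ref{t:en} remains true when the bound on the clique number is weakened to a bound on the length of antipaths, as in Theorem \ref{t:acyl}. By Proposition \ref{p:sharp}(i), that condition is necessary.
\end{rmk}

\end{document}
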